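# On the syzygies of the cohomology ring of the moduli space of vector bundles on a curve

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $\mathcal M$ be the moduli stack of semistable bundles of rank $r$ and degree $d$ on a smooth complex projective curve. We construct a canonical resolution of the integral cohomology ring of $\mathcal M$, of length $r-1$, with one term for each of the $2^{r-1}$ compositions of $r$. Its first differential gives the relations coming from destabilising subsheaves, and the later ones give their successive syzygies. The Poincaré series of the terms are exactly the summands in the closed formula of Zagier and Laumon–Rapoport. The terms are free over the ring of Chern classes, and for coprime $r,d$ no shorter resolution has this property. The same complex resolves the integral Chow ring.

*2020 Mathematics Subject Classification.* Primary: 14H60, 14D23. Secondary: 14C15, 13D02.

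## 1. Introduction

Fix a smooth complex projective curve $C$ of genus $g\ge2$ and a class $\alpha=(r,d)$ with $r\ge1$. Write
$$\mathcal M\subset \mathrm{Bun}_\alpha\subset\mathrm{Coh}_\alpha$$
for the stacks of semistable bundles, of all bundles and of all coherent sheaves of rank $r$ and degree $d$. If $r$ and $d$ are coprime and $\mathcal N$ is the moduli space with fixed determinant, then
$$H^*(\mathcal M;\mathbb Q)\cong H^*(\mathcal N;\mathbb Q)\otimes H^*(\mathrm{Jac}\,C\times B\mathbb G_m;\mathbb Q).$$

Atiyah and Bott [AB] found generators for this ring. Mumford proposed relations in rank 2, and Kirwan [Ki] proved them complete. Earl [Ea] treated rank 3, and Earl and Kirwan [EK] gave a complete set in every rank. These sets are very redundant, and completeness says nothing about the relations among the relations.

In rank 2, King and Newstead [KN] went further. They proved, as Zagier, Baranovsky and Siebert–Tian did independently, that the subring invariant under the mapping class group is a complete intersection. All its syzygies are therefore given by a Koszul complex. They also observed ([KN], Remark 2.4) that the whole relation ideal has a strikingly simple Poincaré series, and suggested a structural reason for this.

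The numerical side of that observation extends to every rank. Zagier [Za] and Laumon and Rapoport [LR] solved the recursion of [HN] and [AB], expressing the Poincaré series of $\mathcal M$ as an alternating sum of $2^{r-1}$ products. Our main result (Theorem 3.1) is that this sum comes, term by term, from an exact sequence
$$0\to R_{r-1}\to\cdots\to R_1\to H^*(\mathrm{Bun}_\alpha;\mathbb Z)\to H^*(\mathcal M;\mathbb Z)\to0 .$$
Here $R_p$ is built from flags of $p$ destabilising subsheaves, and the differential forgets members of the flag. There is no coprimality assumption, and the result also holds for Chow groups with integer coefficients.

This is less than a full analogue of the complete intersection theorem. The resolution is free over $\mathbb Z[c_1,\dots,c_r]$, but it is not claimed to be minimal, or free over the whole algebra of tautological classes.

Several ingredients come from earlier work.

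- The injectivity of Gysin maps (Lemma 2.2) is the argument of [AB], extended to coherent sheaves by Heinloth [He].
- The face maps are cohomological Hall products in the sense of [KS]. For quivers, their relation to Harder–Narasimhan strata is developed in [FR] and [DM].
- Reineke [Re] inverted the Harder–Narasimhan recursion by a sum over destabilising flags, and Orlik [Or] used a complex of such flags to compute the cohomology of period domains.
- The cancellations in our proofs are of the kind familiar from algebraic Morse theory [Sk].

Exactness at $H^*(\mathrm{Bun}_\alpha)$ is a form of the known completeness theorems. As far as I know, the exactness at the higher terms and the determination of those terms are new.

Section 2 collects the facts we need about stacks of flags. Section 3 constructs the complex and states the results. Sections 4 and 5 give the proofs.

## 2. Preliminary results

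Let $A$ denote either $H^*(-;\mathbb Z)$ or $CH^*$, with $CH^i$ placed in degree $2i$. For a graded group $M$, let $M\langle c\rangle$ be $M$ with degrees raised by $2c$.

All our stacks are smooth. Each is an increasing union of open quotient stacks of finite type whose complements have codimension tending to infinity, and $A$ is computed in each degree on a large enough such open substack. We use the standard properties of $A$: push-forward along representable projective maps, compatibility with open restriction, the projection and self-intersection formulae, localisation, and homotopy invariance for vector bundle stacks. For Chow groups see [EG] and [Kr].

A *class* is the rank and degree of a non-zero coherent sheaf. A *type* of length $k$ is a sequence of classes
$$\mathbf a=(\alpha_0,\dots,\alpha_k),\qquad \alpha_i=(r_i,d_i),\qquad \sum\alpha_i=\alpha .$$
Let $\mathrm{Fl}_{\mathbf a}$ be the stack of flags of coherent sheaves
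$$0=E_0\subset E_1\subset\cdots\subset E_k\subset E_{k+1}=E$$
in which $Q_i=E_{i+1}/E_i$ has class $\alpha_i$. We call $E_1,\dots,E_k$ the *members* of the flag. They need not be saturated, and several may have the same rank.

The map $\mathrm{Fl}_{\mathbf a}\to\prod\mathrm{Coh}_{\alpha_i}$ is an iterated vector bundle stack (see [GHS]), with a section given by direct sum. It therefore induces an isomorphism on $A$. Forgetting a member is a relative Quot scheme, and so is representable and projective.

By Riemann–Roch, $c(\mathbf a)=\dim\mathrm{Coh}_\alpha-\dim\mathrm{Fl}_{\mathbf a}$ is given by
$$
\begin{aligned}
c(\mathbf a)&=\sum_{i<j}\bigl(r_ir_j(g-1)+r_jd_i-r_id_j\bigr)\\
&=(g-1)\sum_{i<j}r_ir_j+\sum_{m=1}^k(r_{m-1}+r_m)\Bigl(\deg E_m-\frac dr\,\mathrm{rk}\,E_m\Bigr).
\end{aligned}\tag{2.1}
$$

Choose an irrational number $\nu>d/r$ such that $(d/r,\nu]$ contains no fraction with denominator at most $r$. Define the *height* of a sheaf or class by
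$$h=\deg-\nu\cdot\mathrm{rk}.$$
Height is additive and determines the class. We have $h(\alpha)<0$, and a subsheaf $F$ of a bundle of class $\alpha$ is destabilising exactly when $h(F)>0$.

A type is *admissible* if $r_0>0$ and all its members have positive height. The members then have ranks between $1$ and $r-1$, and $h(\alpha_k)<0$.

**Lemma 2.1.** *For each $N$, only finitely many admissible types have $c(\mathbf a)\le N$.*

*Proof.* Every term in the second line of (2.1) is non-negative. If $E_m$ is the last member of its rank, then $r_m>0$, so its degree is bounded above. The members of that rank have distinct degrees, which are bounded below by admissibility. ∎

We use two ways of cutting a sheaf $Q$ into a subsheaf $Q^+$ and a quotient $Q^-=Q/Q^+$.

- **The slope cut.** Here $Q^+$ is the part of the Harder–Narasimhan filtration with slopes greater than $\nu$, torsion having slope $+\infty$. It is the unique subsheaf of greatest height. The *size* of $Q$ is $h(Q^+)$. We call $Q$ *positive* if $Q^-=0$ and *negative* if $Q^+=0$.
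- **The torsion cut.** Here $Q^+$ is the torsion subsheaf, and the *size* of $Q$ is its length.

Positivity and negativity are open conditions. A sheaf of class $\alpha$ is negative exactly when it is a semistable bundle.

For either cut, $Q^-$ is locally free and $\mathrm{Hom}(Q^+,Q^-)=0$. On $\mathrm{Coh}_\beta$ the size is upper semicontinuous and takes a discrete set of values. Each level set is a smooth locally closed substack, isomorphic to the open substack of flags $Q^+\subset Q$ whose two pieces are of the required kinds. Its normal space is $\mathrm{Ext}^1(Q^+,Q^-)$, and only finitely many level sets have codimension below a given bound.

Now let $X\subset\mathrm{Fl}_{\mathbf a}$ be defined by open conditions on the individual $Q_i$. Fix an index $j$ for which the condition on $Q_j$ is either empty or local freeness. Let $\sigma$ be the size of $Q_j$ for one of the two cuts, plus a constant. Put
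$$X_t=\{\sigma=t\},\qquad F^tA(X)=\ker\bigl(A(X)\to A(\{\sigma<t\})\bigr).$$

**Lemma 2.2.** *This filtration is finite in each degree, and the Gysin maps give isomorphisms*
$$A(X_t)\langle\operatorname{codim}X_t\rangle\cong\mathrm{gr}^t_FA(X).$$

*Proof.* The stratum $X_t$ is closed in $\{\sigma\le t\}$. It suffices to show that the Euler class of its normal bundle $N$ is not a zero divisor. The Gysin map is then injective, so each localisation sequence is short exact.

The stratum is an iterated vector bundle stack over a product $S$ parametrising $Q_j^+$, $Q_j^-$ and the other $Q_i$. We pull back to $S$ by the direct sum section. Let
$$a:B\mathbb G_m\times S\to S$$
tensor $Q_j^+$ by a one-dimensional vector space. Then $a^*:A(S)\to A(S)[u]$ is injective, because setting $u=0$ gives the identity. Scalars on $Q_j^+$ act on $N=\mathrm{Ext}^1(Q_j^+,Q_j^-)$ with weight $-1$. Hence $a^*e(N)$ is a polynomial in $u$ with leading coefficient $\pm1$. It is not a zero divisor, so neither is $e(N)$. ∎

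**Lemma 2.3.** *Let $(X,\sigma)$ and $(X',\sigma')$ be as above. Let $U\subset X$ be open and $f:U\to X'$ representable and projective, with $\sigma'\circ f\ge\sigma$. Then $x\mapsto f_*(x|_U)$ preserves the filtrations. On $\mathrm{gr}^t$ it is restriction to the open substack $X_t\cap f^{-1}(X'_t)$ of $X_t$, followed by push-forward to $X'_t$.*

*Proof.* We have $f^{-1}\{\sigma'<t\}\subset\{\sigma<t\}$, and likewise with $\le$. Both statements follow because push-forward is functorial and commutes with open restriction. ∎

## 3. Main results

For an admissible type, let $X_{\mathbf a}\subset\mathrm{Fl}_{\mathbf a}$ be the open substack on which $Q_0$ is locally free. Define
$$D_k=\bigoplus_{\mathbf a}A(X_{\mathbf a})\langle c(\mathbf a)\rangle\cong\bigoplus_{\mathbf a}A(\mathrm{Bun}_{\alpha_0}\times\mathrm{Coh}_{\alpha_1}\times\cdots\times\mathrm{Coh}_{\alpha_k})\langle c(\mathbf a)\rangle,$$
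the sum being over admissible types of length $k$. In particular $D_0=A(\mathrm{Bun}_\alpha)$.

For $1\le m\le k$, let $\partial_m:D_k\to D_{k-1}$ be push-forward along the map forgetting $E_m$. When $m=1$ we first restrict to the open substack where $E_2$ is locally free. Forgetting two members in either order gives the same result, so
$$\partial=\sum_{m=1}^k(-1)^m\partial_m$$
satisfies $\partial^2=0$. By the projection formula, $D_\bullet$ is a complex of graded $A(\mathrm{Coh}_\alpha)$-modules. Rationally, $H^*(\mathrm{Coh}_\alpha)$ is the free graded-commutative algebra on the tautological classes [He].

The complex $D_\bullet$ has infinite length in general, although by Lemma 2.1 only finitely many types contribute in each degree. We now remove the repeated ranks.

Let $I=\{s_1<\cdots<s_p\}\subset\{1,\dots,r-1\}$. Let $D^I_k\subset D_k$ be the sum over the types whose members have $I$ as their set of ranks. Let $\partial'$ be the part of $\partial$ that preserves $I$; it forgets a member only when another of the same rank remains. Put
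$$R_I=\operatorname{coker}\bigl(\partial':D^I_{p+1}\to D^I_p\bigr),\qquad R_p=\bigoplus_{|I|=p}R_I .$$
Thus $R_I$ is generated by classes on destabilising flags with ranks $s_1,\dots,s_p$. The relations say that, for a flag with one rank repeated, the two ways of removing the repetition give the same class. The map $\partial$ induces a differential $R_p\to R_{p-1}$, and $R_0=A(\mathrm{Bun}_\alpha)$.

**Theorem 3.1.** *Let $A$ be integral cohomology or the integral Chow ring.*

*i) The sequence of graded $A(\mathrm{Coh}_\alpha)$-modules*
$$0\to R_{r-1}\to\cdots\to R_1\to A(\mathrm{Bun}_\alpha)\to A(\mathcal M)\to0$$
*is exact.*

*ii) Each $R_I$ has a filtration by submodules, finite in each degree, with*
$$\mathrm{gr}\,R_I\cong\bigoplus_{\mathbf a}A(\mathrm{Bun}_{\alpha_0}\times\cdots\times\mathrm{Bun}_{\alpha_p})\langle c(\mathbf a)\rangle .$$
*The sum is over the types of length $p=|I|$ whose members have ranks $s_m$ and arbitrary degrees $e_m>s_md/r$.*

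No semistability condition appears in the terms of (ii), so the description is not recursive.

The exactness in (i) rests on the following statement.

**Proposition 3.2.** *Restriction induces an isomorphism $H_0(D_\bullet)\cong A(\mathcal M)$, and $H_k(D_\bullet)=0$ for $k>0$.*

For the rest of this section $A$ is integral cohomology. By [AB], §2, the ring $H^*(\mathrm{Bun}_{(n,e)};\mathbb Z)$ is a free module over the polynomial ring on the Chern classes of the fibre at a point of $C$. Its Poincaré series is
$$P_n(t)=\frac{\prod_{j=1}^n(1+t^{2j-1})^{2g}}{(1-t^{2n})\prod_{j=1}^{n-1}(1-t^{2j})^2}.$$
The ring $S=\mathbb Z[c_1,\dots,c_r]$ acts on our complexes through the Chern classes of the derived fibre of $E$ at that point.

To $I$ we attach the composition $r_i=s_{i+1}-s_i$ of $r$, where $s_0=0$ and $s_{p+1}=r$, and the integer
$$c_I=(g-1)\sum_{i<j}r_ir_j+\sum_{m=1}^p(r_{m-1}+r_m)\Bigl(1+\Bigl\lfloor\frac{s_md}r\Bigr\rfloor-\frac{s_md}r\Bigr).$$

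**Proposition 3.3.**

*i) Each $R_I$ is a free $S$-module, with Poincaré series*
$$P(R_I;t)=\frac{t^{2c_I}\,P_{r_0}(t)\cdots P_{r_p}(t)}{\prod_{m=1}^p\bigl(1-t^{2(r_{m-1}+r_m)}\bigr)}.\tag{3.1}$$

*ii) If $r$ and $d$ are coprime, then $H^*(\mathcal M;\mathbb Z)$ has no free $S$-resolution of length less than $r-1$.*

*iii) For $p\ge1$, the syzygy module $\operatorname{im}(R_p\to R_{p-1})$ has Poincaré series*
$$\sum_{|I|\ge p}(-1)^{|I|-p}P(R_I;t).$$

The Euler characteristic of the resolution,
$$P(\mathcal M;t)=\sum_I(-1)^{|I|}P(R_I;t),$$
is the formula of [Za] and [LR]. Part (iii) shows that truncating this sum at $|I|\le p$ bounds every Betti number from above when $p$ is even, and from below when $p$ is odd.

*Remark 3.4.* For $(r,d)=(2,1)$ the relation ideal is $R_{\{1\}}$. Dividing (3.1) by the factor $P_1(t)$ coming from $\mathrm{Jac}\,C\times B\mathbb G_m$ gives
$$\frac{t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)},$$
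the series in Remark 2.4 of [KN]. That remark suggests that the ideal is free over the polynomial ring on the two even generators. This cannot hold literally, since a non-zero finite-dimensional module over that ring has projective dimension 2. Theorem 3.1(ii) accounts for the series instead. The factor $(1+t)^{2g}/(1-t^2)$ comes from the stack of destabilising line bundles of a fixed degree, and $t^{2g}/(1-t^4)$ from the sum over degrees.

## 4. Proof of Proposition 3.2

The idea is to find the first step of a flag which is not positive, and to cancel the flags in which its positive part has been inserted against those in which it has not. In this section we use the slope cut.

Let $\mathbf g=(\gamma_0,\dots,\gamma_{j-1})$ be a sequence of classes of positive height, with $j\ge0$. Define a complex $D(\mathbf g)$ in the same way as $D_\bullet$, with three changes.

1. Use only the admissible types of length $k\ge j$ with $\alpha_i=\gamma_i$ for $i<j$.
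2. Restrict to the open substack of $X_{\mathbf a}$ where $Q_0,\dots,Q_{j-1}$ are positive.
3. Keep only the faces $\partial_m$ with $m\ge j+1$.

These faces leave $Q_0,\dots,Q_{j-1}$ unchanged, so the definition makes sense. The empty sequence gives $D_\bullet$ itself.

Filter $D(\mathbf g)$ by the size of $Q_j$. The faces with $m\ge j+2$ do not change $Q_j$. The face $\partial_{j+1}$ replaces $Q_j$ by a sheaf containing it, which cannot decrease the size. By Lemma 2.3 we have a filtration by subcomplexes.

Let $G(\mathbf g)$ be the graded piece of size $0$. It is obtained by imposing the further condition that $Q_j$ be negative. By Lemma 2.2, restriction is surjective, so there is an exact sequence of complexes
$$0\to K(\mathbf g)\to D(\mathbf g)\xrightarrow{\ \rho\ }G(\mathbf g)\to0.\tag{4.1}$$
The kernel $K(\mathbf g)$ is filtered by the pieces of positive size.

**Lemma 4.1.** *For a class $\gamma$ of positive height, $\mathrm{gr}^{h(\gamma)}D(\mathbf g)$ is quasi-isomorphic to $K(\mathbf g,\gamma)$.*

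*Proof.* By Lemma 2.2, the terms of this graded piece come from the strata on which $Q_j^+$ has class $\gamma$. They are of two kinds.

(a) *$\alpha_j=\gamma$.* The stratum is the open substack where $Q_j$ is positive. We have $k\ge j+1$, because $h(\alpha_k)<0$. These are exactly the terms of $D(\mathbf g,\gamma)$.

(b) *$\alpha_j\ne\gamma$.* Insert into the flag the preimage $E^+\subset E_{j+1}$ of $Q_j^+$. Its height is $h(E_j)+h(\gamma)>0$. If $j=0$ it is a non-zero subsheaf of a bundle. So the refined type
$$(\gamma_0,\dots,\gamma_{j-1},\gamma,\alpha_j-\gamma,\alpha_{j+1},\dots,\alpha_k)$$
is admissible. The stratum is the open substack of refined flags in which $E^+/E_j$ is positive and $E_{j+1}/E^+$ is negative. Refinement increases $c$ by the codimension of the stratum, so the gradings agree. Conversely, deleting $E^+$ preserves admissibility. Thus these are exactly the terms of $G(\mathbf g,\gamma)$, with homological degree lowered by one.

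Lemma 2.3 identifies the differential.

On the terms (a), the faces with $m\ge j+2$ give the differential of $D(\mathbf g,\gamma)$. The face $\partial_{j+1}$ first restricts to the locus where the positive part of $E_{j+2}/E_j$ is still $E_{j+1}/E_j$, that is, where $Q_{j+1}$ is negative. On that locus, forgetting $E_{j+1}$ is an isomorphism onto a stratum of kind (b), inverse to the insertion of $E^+$. So this face is the restriction map
$$\rho:D(\mathbf g,\gamma)\to G(\mathbf g,\gamma).$$

On the terms (b), all faces give terms of kind (b). The face $\partial_{j+1}$ restricts to the locus where $E_{j+2}/E^+$ is negative, and then forgets $E_{j+1}$. This is the first face of $G(\mathbf g,\gamma)$. The later faces also agree with those of $G(\mathbf g,\gamma)$, with the index shifted by one.

Hence the graded piece is, up to shift and sign, the mapping cone of $\rho$. Since $\rho$ is surjective, it is quasi-isomorphic to $\ker\rho=K(\mathbf g,\gamma)$. ∎

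Fix a degree $n$ in the grading of $A$. We claim that every $K(\mathbf g)$ is acyclic in degree $n$, and prove this by descending induction on the length $j$ of $\mathbf g$. For $j$ large, $D(\mathbf g)$ vanishes in degree $n$ by Lemma 2.1. In general, $K(\mathbf g)$ has a finite filtration in degree $n$, whose graded pieces are acyclic by Lemma 4.1 and the inductive hypothesis. This proves the claim.

By (4.1), the map $D_\bullet\to G(\varnothing)$ is therefore a quasi-isomorphism. In $G(\varnothing)$ the sheaf $Q_0=E_1$ is negative, and so has negative height. For an admissible type this forces $k=0$. Then $E_1=E$ is a semistable bundle. Thus $G(\varnothing)$ is the single group $A(\mathcal M)$, in homological degree $0$. ∎

## 5. Remaining proofs

*Proof of Theorem 3.1(ii).* We prove at the same time that
$$H_k(D^I_\bullet,\partial')=0\quad\text{for }k\ne p=|I|.\tag{5.1}$$
Since $D^I_k=0$ for $k<p$, we have $H_p(D^I_\bullet,\partial')=R_I$. We use the torsion cut, treating the ranks in decreasing order.

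Let $0\le q\le p$, and let $\mathbf e=(e_{q+1},\dots,e_p)$ be integers with $e_l>s_ld/r$. Define a complex $B_q(\mathbf e)$ like $(D^I_\bullet,\partial')$, but imposing the following conditions for every $l>q$:

- there is exactly one member of rank $s_l$, and it has degree $e_l$;
- the quotient of the next term of the flag by this member is locally free.

The faces in $\partial'$ preserve these conditions. For $q=p$ we recover $D^I_\bullet$. For $q=0$ there is a single type $\mathbf a$, all the $Q_i$ are locally free, and
$$B_0(\mathbf e)=A(\mathrm{Bun}_{\alpha_0}\times\cdots\times\mathrm{Bun}_{\alpha_p})\langle c(\mathbf a)\rangle,\tag{5.2}$$
placed in homological degree $p$.

Suppose $q\ge1$. Let $F$ be the last member of rank $s_q$ and $E'$ the next term of the flag. Let $\bar F\subset E'$ be the preimage of the torsion of $E'/F$. Filter $B_q(\mathbf e)$ by
$$\deg\bar F=\deg F+\operatorname{length}\bigl((E'/F)_{\rm tors}\bigr).$$
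Any other member of rank $s_q$ would give the same $\bar F$, so no face in $\partial'$ changes it. Lemmas 2.2 and 2.3 therefore apply. The terms of the graded piece with $\deg\bar F=e$ are of three kinds.

(a) $\deg F=e$, and $F$ is the only member of rank $s_q$.

(b) $\deg F=e$, and there are at least two members of rank $s_q$.

(c) $\deg F<e$.

In (a) and (b) we have $F=\bar F$, so $E'/F$ is locally free. The terms (a) form a subcomplex, namely $B_{q-1}(e,\mathbf e)$. In the quotient by this subcomplex, the terms (c) form a subcomplex.

The only face from (b) to (c) is the one forgetting $\bar F$. It is an isomorphism on strata, with inverse the insertion of $\bar F$. Indeed, insertion preserves admissibility because $\deg\bar F>\deg F$, and it leaves the first member of the flag unchanged. So the quotient by (a) is the cone of an isomorphism, and is acyclic.

Thus $B_q(\mathbf e)$ has a filtration, finite in each degree, whose graded pieces are quasi-isomorphic to the complexes $B_{q-1}(e,\mathbf e)$ with $e>s_qd/r$. By induction on $q$, its homology is concentrated in homological degree $p$. The long exact homology sequences then become short exact, so this homology is filtered by the groups (5.2). All the maps involved are linear over $A(\mathrm{Coh}_\alpha)$. Taking $q=p$ proves (5.1) and (ii). ∎

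*Proof of Theorem 3.1(i).* Filter $D_\bullet$ by the number of distinct ranks among the members. This is a finite filtration by subcomplexes, with $p$th graded piece
$$\bigoplus_{|I|=p}(D^I_\bullet,\partial').$$
By (5.1), the homology of this piece is $R_p$, in homological degree $p$ only. The first page of the spectral sequence is therefore the complex $R_\bullet$ with the differential induced by $\partial$, and there are no further differentials. Hence $H_*(R_\bullet)\cong H_*(D_\bullet)$, and Proposition 3.2 gives the result. ∎

*Proof of Proposition 3.3.* By the result of [AB] recalled in §3 and the Künneth formula, each group (5.2) is free over the cohomology of $\prod BGL_{r_i}$. That ring is free over $S=H^*(BGL_r;\mathbb Z)$, by Leray–Hirsch for a partial flag bundle. Lifting homogeneous bases of the graded pieces in Theorem 3.1(ii) gives an $S$-basis of $R_I$, since the filtration is finite in each degree.

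The least allowed value of $e_m$ is $\lfloor s_md/r\rfloor+1$. By (2.1), these least values give $c(\mathbf a)=c_I$, and increasing $e_m$ by one increases $c(\mathbf a)$ by $r_{m-1}+r_m$. Summing the geometric series gives (3.1), and proves (i).

If $r$ and $d$ are coprime, then $\mathcal M\cong\mathcal U\times B\mathbb G_m$ for a projective variety $\mathcal U$. In $H^*(\mathcal M;\mathbb Q)=H^*(\mathcal U;\mathbb Q)[u]$, the class $c_1-ru$ is nilpotent. So this ring is a finitely generated $S\otimes\mathbb Q$-module of Krull dimension 1. By the Auslander–Buchsbaum formula its projective dimension is at least $r-1$, which proves (ii).

Part (iii) follows from Theorem 3.1(i). ∎
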